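\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\title[The growth spectrum of free semigroups]{The growth spectrum of free semigroups in discrete subgroups of Lie groups}
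\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete subgroup of a connected semisimple real algebraic group. Skenderi proved that if $\Gamma$ is Zariski dense, then its critical exponent is approximated by those of free Anosov subsemigroups. We determine all critical exponents of free subsemigroups of $\Gamma$, with no hypothesis on $\Gamma$. They form an interval $(0,\delta_*(\Gamma)]$, where $\delta_*(\Gamma)$ is the abscissa of convergence of a Poincar\'e series weighted by Mahler measures. We have $\delta_*(\Gamma)=\delta(\Gamma)$ if $\Gamma$ has reductive Zariski closure or no infinite abelian normal subgroup, but not in general. For Zariski dense $\Gamma$ we also determine all growth indicators of Zariski dense free subsemigroups. In particular, a single free subsemigroup has the same growth indicator as $\Gamma$.

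As an application, $\delta_*$ is lower semicontinuous in the Chabauty topology on the space of all discrete subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Statements of Main Results}
Let $G$ be a connected semisimple real linear algebraic group without compact factors. Let $X=G/K$ be its symmetric space, with basepoint $o$ and an invariant Riemannian metric. We write $\Delta$ for the set of simple restricted roots and $\kappa:G\to\fa^+$ for the Cartan projection, so that $d_X(o,go)=\|\kappa(g)\|$. The \emph{critical exponent} of a subset $\Sigma$ of a discrete subgroup of $G$ is
\[
\delta(\Sigma)=\inf\Big\{s>0:\sum_{g\in\Sigma}e^{-s\|\kappa(g)\|}<\infty\Big\}.
\]
Quint's \emph{growth indicator} $\psi_\Sigma:\fa\to\R\cup\{-\infty\}$, recalled in Section \ref{sec:prelim}, records the growth of $\Sigma$ in each direction. Its maximum on the unit sphere is $\delta(\Sigma)$. In this paper a \emph{free semigroup} has at least two, and possibly infinitely many, free generators. Word length in a basis $S$ is denoted by $|\cdot|_S$.

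When $G$ has property (T), theorems of Corlette \cite{Cor} and Leuzinger \cite{Leu} keep the critical exponents of discrete subgroups of infinite covolume away from that of a lattice. Semigroups behave differently.

\begin{thm}[Skenderi, Theorem 1.3 of \cite{Sk1}]\label{thm:Sk}
Let $\Gamma<G$ be discrete and Zariski dense. Given $0<\delta<\delta(\Gamma)$, a small $\epsilon>0$ and $B\ge1$, some finite set $S\subset\Gamma$ freely generates a Zariski dense semigroup $\Omega$ with $\delta(\Omega)\ge\delta$. Each $g\in\Omega$ is $\epsilon$- or $2\epsilon$-contracting and satisfies $\min_{\alpha\in\Delta}\alpha(\kappa(g))\ge B|g|_S$.
\end{thm}

Approximation theorems of this kind go back to the construction of Bishop--Jones \cite{BJ}. They were proved in negative curvature by Paulin--Pollicott--Schapira \cite{PPS} and Mercat \cite{Me}, for actions with a contracting element by Yang \cite{Y}, and for transverse groups by Skenderi \cite{Sk2}. For Anosov groups, large free semigroups with controlled Cartan projections were built by Ledrappier--Lessa \cite{LL} and Jiao--Li--Pan--Xu \cite{JLPX}. Choi \cite{Ch} uses infinitely generated free semigroups in Kleinian groups, and Coulon--Louvaris--Wise--Yehuda \cite{CLWY} study the set of growth rates of subgroups in hyperbolic spaces.

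Theorem \ref{thm:Sk} leaves three questions. Which exponents occur, and is $\delta(\Gamma)$ among them? What happens in each direction of $\fa^+$? What happens without Zariski density? Our two main results answer them.

Call $\psi:\fa\to[0,\infty)\cup\{-\infty\}$ \emph{admissible} if it is positively homogeneous, concave and upper semicontinuous, the cone $\cL_\psi=\{\psi\ge0\}$ lies in $\fa^+$ and has nonempty interior, and $\psi>0$ on that interior. Quint \cite{Q} proved that $\psi_\Gamma$ is admissible for every Zariski dense discrete subgroup $\Gamma$.

\begin{thm}\label{thm:A}
Let $\Gamma<G$ be discrete and Zariski dense. For a function $\psi$ on $\fa$, the following are equivalent.
\begin{itemize}
\item[(a)] $\psi$ is the growth indicator of a Zariski dense subsemigroup of $\Gamma$.
\item[(b)] $\psi$ is admissible and $\psi\le\psi_\Gamma$.
\item[(c)] For all sufficiently small $\epsilon>0$ and all $B\ge1$, there is a free semigroup $\Omega\subset\Gamma$, whose basis $S$ is a union of finite sets $S_1,S_2,\dots$, such that:
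\begin{itemize}
\item[(1)] all elements of $\Omega$ are $\epsilon$-contracting;
\item[(2)] $\Omega$ generates $\Gamma$ as a group;
\item[(3)] $\psi_\Omega=\psi$;
\item[(4)] $\alpha(\kappa(g))\ge B|g|_S$ for all $g\in\Omega$ and $\alpha\in\Delta$;
\item[(5)] the semigroups $\Omega_j$ generated by $S_1\cup\dots\cup S_j$ are Zariski dense for large $j$, and $\psi_{\Omega_j}\to\psi$ locally uniformly on $\inte\cL_\psi$.
\end{itemize}
\end{itemize}
\end{thm}

Taking $\psi=\psi_\Gamma$ gives a free semigroup with exactly the critical exponent, limit cone and growth indicator of $\Gamma$. Theorem \ref{thm:Sk} follows by passing to $\Omega_j$ with $j$ large. At the level of limit cones, the realization of convex subcones by Schottky semigroups is due to Benoist \cite[\S5.1]{B}.

Now let $\Gamma<G$ be an arbitrary discrete subgroup. Let $N$ be its \emph{Fitting subgroup}, that is, its largest nilpotent normal subgroup. It is finitely generated, so modulo its finite torsion subgroup it is a lattice in a simply connected nilpotent Lie group $\bN$. For $\gamma\in\Gamma$, let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of conjugation by $\gamma$ on the Lie algebra $\fn$ of $\bN$. The \emph{Mahler measure}
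\[
M(\gamma)=\prod_{i=1}^k\max\{1,|\lambda_i|\}
\]
depends only on the coset $\gamma N$. Next, choose a \emph{semisimplification} $\pi$ of $\Gamma$. This is the Levi projection of a parabolic subgroup containing $\Gamma$, chosen so that $\pi(\Gamma)$ has reductive Zariski closure (see \S\ref{sec:fitting}). For matrices, $\pi$ keeps the diagonal blocks of a Jordan--H\"older filtration. Put $|\gamma N|=\inf_{n\in N}\|\kappa(\pi(\gamma n))\|$ and
\begin{equation}\label{eq:deltastar}
\delta_*(\Gamma)=\inf\Big\{s>0:\sum_{\gamma N\in\Gamma/N}M(\gamma)\,e^{-s|\gamma N|}<\infty\Big\}.
\end{equation}

\begin{thm}\label{thm:B}
For every discrete subgroup $\Gamma<G$,
\[
\{\delta(\Omega):\Omega\subset\Gamma\text{ is a free semigroup}\}=(0,\delta_*(\Gamma)].
\]
Moreover, given $0<\delta\le\delta_*(\Gamma)$ and $B\ge1$, there are a nonempty $\theta\subset\Delta$ and a free semigroup $\Omega\subset\Gamma$, whose basis $S$ is a union of finite sets $S_1,S_2,\dots$, such that:
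\begin{itemize}
\item[(1)] $\Omega$ generates a subgroup of finite index in $\Gamma$;
\item[(2)] $\delta(\Omega)=\delta$, and the semigroups $\Omega_j$ generated by $S_1\cup\dots\cup S_j$ satisfy $\delta(\Omega_j)\to\delta$;
\item[(3)] $\alpha(\kappa(g))\ge B|g|_S$ for all $g\in\Omega$ and $\alpha\in\theta$.
\end{itemize}
\end{thm}

By (3), the semigroups $\Omega_j$ are $P_\theta$-Anosov in the sense of Kassel--Potrie \cite{KP}. The theorem shows that $\delta_*(\Gamma)$ does not depend on $\pi$ and is at most $\delta(\Gamma)$. It vanishes exactly when $\Gamma$ is virtually nilpotent, since all other discrete subgroups contain free semigroups \cite{Ti2,Ros}.

\begin{cor}\label{cor:full}
If a discrete subgroup $\Gamma<G$ has reductive Zariski closure, or has no infinite abelian normal subgroup, then $\delta_*(\Gamma)=\delta(\Gamma)$. Hence every number in $(0,\delta(\Gamma)]$ is the critical exponent of a free subsemigroup of $\Gamma$.
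\end{cor}

Some hypothesis is needed here. Examples \ref{ex:product} and \ref{ex:sol} give groups with $0<\delta_*(\Gamma)<\delta(\Gamma)$, and the ratio can be arbitrarily small. Infinite bases are also needed to reach the endpoint (Example \ref{ex:infinite}).

\subsection{Ideas of the Proof}
The basic objects are sequences of large finite sets whose Cartan projections point in one direction and whose elements contract a flag variety towards one point. Discreteness lets us thin such a set, at subexponential cost, until its elements play ping-pong. We then place countably many of these sets in a single basis, separating them by prefixes $a^ib$. If each set is slightly smaller than a concave function $\psi$ allows, then superadditivity of $\psi$ bounds the growth of the whole semigroup from above. The sets themselves bound it from below. This part builds on the work of Abels--Margulis--Soifer \cite{AMS}, Benoist \cite{B} and Quint \cite{Q}, and on the use of shadows in \cite{Sk1}.

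For a general group, the key fact is that a free semigroup has at most $M(\gamma)$ elements in the coset $\gamma N$. The link between Mahler measure and growth under an automorphism is classical in entropy theory; see \cite{Bo,DG}, and \cite{BV} for linear groups. To show that the bound is sharp on average, we first play ping-pong in $\pi(\Gamma)$. We then enlarge the alphabet by unipotent elements, which gains the factor $M$. These elements may be very large, but a single conjugation makes them all small, so they are negligible in long words.

\subsection{Applications}
Skenderi \cite[Theorem 1.4]{Sk1} deduced from Theorem \ref{thm:Sk} that the critical exponent is lower semicontinuous along Chabauty convergent sequences of Zariski dense discrete subgroups with Zariski dense discrete limit. We obtain a statement for all discrete subgroups.

\begin{thm}\label{thm:C}
If discrete subgroups $\Gamma_n<G$ converge in the Chabauty topology to a discrete subgroup $\Gamma$, then $\liminf_n\delta_*(\Gamma_n)\ge\delta_*(\Gamma)$. In particular, $\liminf_n\delta(\Gamma_n)\ge\delta(\Gamma)$ whenever $\Gamma$ is as in Corollary \ref{cor:full}.
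\end{thm}

The function $\delta$ is not lower semicontinuous everywhere, since cyclic hyperbolic subgroups of $\mathrm{SL}_2(\R)$ can converge to a cyclic parabolic subgroup.

\subsection{Outline of the Paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:contract} treats contraction and shadows. Section \ref{sec:construct} contains the construction common to both main theorems. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. Section \ref{sec:nil} gives the upper bound in Theorem \ref{thm:B}, and Section \ref{sec:B} gives the lower bound, Corollary \ref{cor:full} and the examples. Theorem \ref{thm:C} is proved in Section \ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flag varieties and Tits representations}
We use $\|\kappa(fgf')-\kappa(g)\|\le\|\kappa(f)\|+\|\kappa(f')\|$ without comment. We also use that the Zariski closure of a subsemigroup of $G$ is a group. For $\Gamma<G$, we write $\Gamma^\circ$ for the intersection of $\Gamma$ with the Zariski identity component of its Zariski closure. It has finite index in $\Gamma$.

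For $\theta\subset\Delta$, let $P_\theta$ be the standard parabolic subgroup, with $P_\Delta$ minimal, and let $\cF_\theta=G/P_\theta$. Let $R_\theta^-$ be the unipotent radical of the opposite parabolic subgroup. Put $\fa_\theta=\bigcap_{\alpha\notin\theta}\ker\alpha$, and let $p_\theta:\fa\to\fa_\theta$ be the orthogonal projection. For $v\in\fa^+$ put $\theta(v)=\{\alpha\in\Delta:\alpha(v)>0\}$, so that $v\in\fa_{\theta(v)}$.

If $w\in\fa^+\cap\fa_\theta$ and $p\in P_\theta$, then $t\mapsto d_X(e^{tw}o,pe^{tw}o)$ is convex and bounded on $[0,\infty)$. Hence
\begin{equation}\label{eq:convex}
d_X(e^{tw}o,pe^{tw}o)\le d_X(o,po)\qquad(t\ge0).
\end{equation}

The following facts are standard; see \cite{Ti1}, \cite[Chapter 6]{BQ} and \cite[\S3]{GGKW}. For each $\alpha\in\Delta$ there is an irreducible representation $(\rho_\alpha,V_\alpha)$ whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$, and whose highest weight space is a line $\R e_\alpha$. There is a $K$-invariant Euclidean norm with orthogonal weight spaces and $\|e_\alpha\|=1$, for which
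\begin{equation}\label{eq:tits}
\log\|\rho_\alpha(g)\|=\chi_\alpha(\kappa(g)),\qquad
\|\wedge^2\rho_\alpha(g)\|=e^{-\alpha(\kappa(g))}\|\rho_\alpha(g)\|^2 .
\end{equation}
The forms $\chi_\alpha$, $\alpha\in\theta$, are a basis of the linear forms that factor through $p_\theta$. For $z=gP_\theta$ and $\alpha\in\theta$, let $z_\alpha$ be a unit vector in the line $\R\rho_\alpha(g)e_\alpha$. The map $n\mapsto nP_\theta$ is a homeomorphism from $R_\theta^-$ onto
\[
\{z\in\cF_\theta:\langle z_\alpha,e_\alpha\rangle\ne0\text{ for all }\alpha\in\theta\}.
\]
By irreducibility, for nonzero $p,p'\in\End(V_\alpha)$ the condition $p\rho_\alpha(g)p'\neq0$ defines a nonempty Zariski open subset of $G$.

\subsection{The growth indicator}
Let $\Sigma$ be an infinite subset of a discrete subgroup of $G$. For an open cone $\mathcal C\subset\fa$, let $\tau_{\mathcal C}\in[0,\infty)\cup\{-\infty\}$ be the abscissa of convergence of $\sum e^{-s\|\kappa(g)\|}$, summed over $g\in\Sigma$ with $\kappa(g)\in\mathcal C$. Then
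\[
\psi_\Sigma(v)=\|v\|\inf_{\mathcal C\ni v}\tau_{\mathcal C}\quad(v\neq0),\qquad\psi_\Sigma(0)=0.
\]
This function is positively homogeneous and upper semicontinuous. The set $\{\psi_\Sigma\ge0\}$ is the asymptotic cone of $\kappa(\Sigma)$.

\begin{defn}
Let $v\in\fa^+\smallsetminus\{0\}$ and $h\ge0$. A \emph{$(v,h)$-sequence} is a sequence of nonempty finite sets $A_n\subset G$, together with numbers $T_n\to\infty$, such that
\[
\max_{g\in A_n}\|\kappa(g)-T_nv\|=o(T_n),\qquad \log\#A_n\ge hT_n-o(T_n).
\]
\end{defn}

The number $\tau_{\mathcal C}$ is the upper exponential growth rate of the number of $g\in\Sigma$ with $\kappa(g)\in\mathcal C$ and $T\le\|\kappa(g)\|<T+1$. A diagonal argument therefore gives
\begin{equation}\label{eq:seq}
\psi_\Sigma(v)\ge h\iff\Sigma\text{ contains a $(v,h)$-sequence}.
\end{equation}

To \emph{refine} $(A_n)$ means to partition each $A_n$ into $e^{o(T_n)}$ parts, keep a largest part, and pass to a subsequence. If the elements carry positive weights, we keep a part of largest total weight. A refinement of a $(v,h)$-sequence is a $(v,h)$-sequence. Given maps from the sets $A_n$ to a compact metric space, we can refine so that their images converge uniformly to a point. To do so, partition the space into at most $T_n$ sets with diameters tending to zero.

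\section{Contracting Elements and Their Shadows}\label{sec:contract}

For a nonzero endomorphism $g$ of a Euclidean space $V$, let $[g]\in\mathbb P(\End V)$ be its class and $r(g)$ its spectral radius. The first lemma is a form of the usual invariant cone argument.

\begin{lem}\label{lem:cone}
Let $q\in\End V$.
\begin{itemize}
\item[(1)] If $q$ is not nilpotent, there are $c>0$ and a neighborhood of $[q]$ such that any $g_1,\dots,g_m$ with classes in this neighborhood satisfy
\[
\|g_1\cdots g_m\|\ge r(g_1\cdots g_m)\ge c^m\|g_1\|\cdots\|g_m\|.
\]
\item[(2)] Let $q$ be a projector of rank one, and write $x'=qx$ and $x''=x-qx$. For $0<\eta<1$, let $\cU_\eta(q)$ be the set of $[g]$ such that
\[
x\ne0,\quad\|x''\|\le\eta^{-1}\|x'\|\quad\Longrightarrow\quad\|(gx)''\|<\eta\|(gx)'\|.
\]
The sets $\cU_\eta(q)$ are open, are closed under multiplication, and form a neighborhood basis of $[q]$.
\end{itemize}
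\end{lem}

\begin{proof}
(1) Write $V=V'\oplus V''$, with $q$ invertible on $V'$ and nilpotent on $V''$. Choose $b>0$ and norms on the summands so that $\|qx\|\ge4b\|x\|$ on $V'$ and $\|qx\|\le b\|x\|$ on $V''$. Give $V$ the maximum of these norms. If $\|g-q\|\le b$ and $\|x''\|\le\|x'\|$, then $\|(gx)'\|\ge3b\|x\|$ and $\|(gx)''\|\le2b\|x\|$. So $g$ preserves the cone $\|x''\|\le\|x'\|$ and multiplies norms there by at least $3b$. A product of $m$ such maps has spectral radius at least $(3b)^m$. The claim follows by scaling.

(2) The set $\cU_\eta(q)$ is clearly open, contains $[q]$, and is closed under multiplication. Identify the image of $q$ with $\R$, and let $[g]\in\cU_\eta(q)$. The linear form $x\mapsto(gx)'$ has no nontrivial zero with $\|x''\|\le\eta^{-1}|x'|$. After scaling $g$, it therefore equals $x'+\langle u,x''\rangle$ with $\|u\|<\eta$. Then $\|(gx)''\|<2\eta$ whenever $\|x''\|\le|x'|=1$. Hence $g-q=O(\eta)$.
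\end{proof}

\begin{defn}
Let $\theta\subset\Delta$ be nonempty. A \emph{$\theta$-projector} is a family $q=(q_\alpha)_{\alpha\in\theta}$ of rank one projectors of the spaces $V_\alpha$ such that, for some sequence $g_n\in G$, we have $[\rho_\alpha(g_n)]\to[q_\alpha]$ for all $\alpha\in\theta$. We then write $g_n\to q$. Put
\begin{align*}
G_\eta(q)&=\{g\in G:[\rho_\alpha(g)]\in\cU_\eta(q_\alpha)\text{ for all }\alpha\in\theta\},\\
Y(q)&=\{z\in\cF_\theta:\|z_\alpha''\|\le\|z_\alpha'\|\text{ for all }\alpha\in\theta\}.
\end{align*}
A $(v,h)$-sequence $(A_n)$ is \emph{contracting with limit $q$} if $q$ is a $\theta(v)$-projector and the elements of $A_n$ converge uniformly to $q$.
\end{defn}

For $c>0$, the \emph{shadow} of $g\in G$ in $\cF_\theta$ is
\[
\cO_c(g)=\{gz:z\in\cF_\theta,\ \|\rho_\alpha(g)z_\alpha\|\ge c\|\rho_\alpha(g)\|\text{ for all }\alpha\in\theta\}.
\]

\begin{lem}\label{lem:semigroup}
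Let $q$ be a $\theta$-projector. The compact set $Y=Y(q)$ is nonempty. There are $c,C>0$ such that, for each $B\ge1$ and all sufficiently small $\eta$, the set $G_\eta(q)$ is an open semigroup whose elements satisfy:
\begin{itemize}
\item[(a)] $gY\subset\cO_c(g)\cap\inte Y$;
\item[(b)] $\big\|p_\theta\big(\kappa(g_1\cdots g_m)-\sum_i\kappa(g_i)\big)\big\|\le Cm$;
\item[(c)] $\alpha(\kappa(g_1\cdots g_m))\ge Bm$ for all $\alpha\in\theta$.
\end{itemize}
\end{lem}

\begin{proof}
By irreducibility, some $z\in\cF_\theta$ has $q_\alpha z_\alpha\neq0$ for all $\alpha\in\theta$. If $g_n\to q$, then $g_nz\in Y$ for large $n$. So $Y$ is nonempty.

Item (a) follows from Lemma \ref{lem:cone}(2), since $\|q_\alpha z_\alpha\|\ge1/2$ on $Y$. Item (b) follows from Lemma \ref{lem:cone}(1) and \eqref{eq:tits}. These two facts and the submultiplicativity of $\|\wedge^2\rho_\alpha\|$ also give
\[
\alpha(\kappa(g_1\cdots g_m))\ge\sum_i\alpha(\kappa(g_i))-C'm,
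\]
with $C'$ independent of small $\eta$. Since $q_\alpha$ has rank one, $\alpha\circ\kappa$ tends to infinity uniformly on $G_\eta(q)$ as $\eta\to0$. This gives (c).
\end{proof}

We will repeatedly use the ping-pong lemma in the following form. Suppose that $S$ has at least two elements, and that the sets $sY$, $s\in S$, are pairwise disjoint subsets of $Y$. Then $S$ freely generates a semigroup. Indeed, two equal words have the same first letter, which can be cancelled, and no nonempty word maps $Y$ onto $Y$.

Call a sequence of sets $A_n\subset G$ \emph{uniformly separated} if there is a neighborhood $W$ of the identity such that $g^{-1}g'\notin W$ for all $n$ and all distinct $g,g'\in A_n$. Subsets of a fixed discrete subgroup have this property.

\begin{lem}\label{lem:shadow}
Let $(A_n)$ be a uniformly separated $(v,0)$-sequence, let $\theta=\theta(v)$, and let $c>0$. Each shadow $\cO_c(g)\subset\cF_\theta$ with $g\in A_n$ meets at most $e^{o(T_n)}$ of the others. Consequently, after a refinement, with or without weights, these shadows are pairwise disjoint.
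\end{lem}

\begin{proof}
Let $g=ke^{\kappa(g)}\ell\in A_n$ with $k,\ell\in K$, and let $y=gz$ be as in the definition of $\cO_c(g)$. For $\alpha\in\theta$ we have
\[
c\le|\langle(\ell z)_\alpha,e_\alpha\rangle|+e^{-\alpha(\kappa(g))}.
\]
So for large $n$ we have $\ell z=uP_\theta$, with $u$ in a fixed compact subset of $R_\theta^-$. The element $f=ke^{\kappa(g)}ue^{-\kappa(g)}$ lies in a fixed compact subset of $G$ and satisfies $fP_\theta=y$. Moreover,
\[
d_X(go,fe^{T_nv}o)\le d_X(o,uo)+\|\kappa(g)-T_nv\|=o(T_n).
\]
Suppose that $y$ also lies in $\cO_c(g')$ with $g'\in A_n$, and let $f'$ be the corresponding element. Then $f^{-1}f'$ is a bounded element of $P_\theta$. By \eqref{eq:convex}, $d_X(fe^{T_nv}o,f'e^{T_nv}o)$ is bounded. Thus $d_X(go,g'o)=o(T_n)$.

Haar measures of balls grow at most exponentially, so separation leaves $e^{o(T_n)}$ choices for $g'$. For the last assertion, color the intersection graph of the shadows greedily.
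\end{proof}

\begin{lem}\label{lem:align}
Let $\Sigma\subset G$ be a semigroup with Zariski connected Zariski closure $H$, and let $\tau_1,\dots,\tau_k$ be semisimple algebraic representations of $H$. Let $A_n\subset\Sigma$ be nonempty finite sets, possibly weighted, and let $T_n\to\infty$. After a refinement, there is $f\in\Sigma$ such that each $[\tau_i(A_nf)]$ converges uniformly to the class of an endomorphism with nonzero trace.
\end{lem}

\begin{proof}
Refine so that $[\tau_i(A_n)]\to[p_i]$ for each $i$. Then $p_i$ is a nonzero element of the algebra $\mathcal A_i$ spanned by $\tau_i(H)$, and this algebra is semisimple. The kernel of the trace form on $\mathcal A_i$ is an ideal consisting of nilpotent elements, so it is zero. Hence $\tr(p_i\tau_i(f))\ne0$ defines a nonempty Zariski open subset of $H$. The intersection of these subsets meets $\Sigma$.
\end{proof}

If $(A_n)$ is a $(v,h)$-sequence and $\alpha\in\theta(v)$, then every limit of $[\rho_\alpha(A_n)]$ has rank one, by \eqref{eq:tits}. If the limit has nonzero trace, it is the class of a projector. So, for Zariski dense $\Sigma$, Lemma \ref{lem:align} turns any $(v,h)$-sequence in $\Sigma$ into a contracting one.

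\section{The Construction of Free Semigroups}\label{sec:construct}

\begin{prop}\label{prop:construct}
Let $\Gamma<G$ be discrete and let $q$ be a $\theta$-projector. Let $\psi:\fa\to\R\cup\{-\infty\}$ be concave and positively homogeneous, with $\psi\circ p_\theta=\psi$. Let $v_1,v_2,\dots$ be unit vectors in $\fa^+$ with $\theta(v_j)=\theta$. Assume that, for each $j$, the function $\psi$ is positive near $v_j$, and $\Gamma$ contains a contracting $(v_j,\psi(v_j))$-sequence with limit $q$.

Then for all small $\eta$ there are finite sets $S_j\subset\Gamma\cap G_\eta(q)$ such that $S=\bigcup_jS_j$ and the semigroup $\Omega$ that it generates satisfy:
\begin{itemize}
\item[(a)] the sets $sY(q)$, $s\in S$, are pairwise disjoint, so $\Omega$ is free with basis $S$;
\item[(b)] the group generated by $S$ contains $\Gamma^\circ$;
\item[(c)] $\sum_{g\in\Omega}e^{-\psi(\kappa(g))}\le1$;
\item[(d)] there are $t_j\ge j$ and $S_j'\subset S_j$ with
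\[
\max_{s\in S_j'}\|\kappa(s)-t_jv_j\|\le t_j/j,\qquad\log\#S_j'\ge(1-1/j)\,t_j\psi(v_j).
\]
\end{itemize}
\end{prop}

\begin{proof}
Write $Y=Y(q)$ and $G_\eta=G_\eta(q)$, and let $C$ be as in Lemma \ref{lem:semigroup}. By Lemmas \ref{lem:semigroup}(a) and \ref{lem:shadow}, we may assume that every term $A$ of each given sequence lies in $G_\eta$, and that the sets $gY$, $g\in A$, are pairwise disjoint. Since $\psi(v_1)>0$, we find $a,b\in\Gamma\cap G_\eta$ with $aY\cap bY=\emptyset$. The sets $a^ibY$, $i\ge0$, are then pairwise disjoint.

Let $\gamma_1,\gamma_2,\dots$ list the elements of
\[
O=\{\gamma\in\Gamma^\circ:q_\alpha\rho_\alpha(\gamma)q_\alpha\neq0\text{ for all }\alpha\in\theta\},
\]
with repetitions if necessary. This set is Zariski open in $\Gamma^\circ$ and contains the identity. So $O\cap\gamma O\neq\emptyset$ for every $\gamma\in\Gamma^\circ$, and $O$ generates $\Gamma^\circ$. For $g\in G$ put
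\[
\psi_-(g)=\inf_{\|u\|\le C}\psi(\kappa(g)+u).
\]

Fix $j$, and let $(A_n,T_n)$ be the $j$th sequence. For large $n$, choose $A'\subset A_n$ with
\[
\#A'=\lceil e^{(1-1/j)T_n\psi(v_j)}\rceil,
\]
and choose $g\in A'$. Define
\[
S_j'=a^{4j}bA',\qquad
S_j=S_j'\cup\{a^{4j+1}bg,\ a^{4j+2}bg^2,\ a^{4j+3}bg\gamma_jg\}.
\]
For $\alpha\in\theta$, the product $q_\alpha\rho_\alpha(\gamma_j)q_\alpha$ is a nonzero multiple of $q_\alpha$. Hence, as $n\to\infty$, we have $g\gamma_jg\to q$, and $\|\rho_\alpha(g\gamma_jg)\|$ stays comparable to $\|\rho_\alpha(g)\|^2$. The same holds for $g^2$. So $S_j\subset G_\eta$ for large $n$, and for $s\in S_j$ the vector $p_\theta\kappa(s)$ is $T_nv_j+o(T_n)$ or $2T_nv_j+o(T_n)$.

The concave function $\psi$ is finite near $v_j$, hence continuous there. Therefore $\psi_-(s)\ge(1-o(1))T_n\psi(v_j)$ on $S_j$. We can thus fix $n$ so large that (d) holds with $t_j=T_n$, and
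\begin{equation}\label{eq:small}
\sum_{s\in S_j}e^{-\psi_-(s)}\le2^{-j-1}.
\end{equation}

Each element of $S$ has the form $a^ibx$ with $x\in G_\eta$, and so maps $Y$ into $a^ibY$. Distinct elements with the same $i$ lie in one $S_j'$, and their images of $Y$ are disjoint. This proves (a).

The group generated by $S_j$ contains $(a^{4j+1}bg)(a^{4j}bg)^{-1}=a$. It therefore contains $bg$ and $bg^2$, then $g$ and $b$, and finally $\gamma_j$. This proves (b).

By Lemma \ref{lem:semigroup}(b), for $s_1,\dots,s_m\in S$ there is $u$ with $\|u\|\le C$ and
\[
p_\theta\kappa(s_1\cdots s_m)=\sum_ip_\theta(\kappa(s_i)+u).
\]
Since $\psi$ is superadditive, $\psi(\kappa(s_1\cdots s_m))\ge\sum_i\psi_-(s_i)$. By \eqref{eq:small}, the words of length $m$ contribute at most $2^{-m}$ to the sum in (c). This proves (c).
\end{proof}

\section{The Proof of Theorem \ref{thm:A}}\label{sec:A}

Throughout this section $\Gamma$ is discrete and Zariski dense. For groups, the next proposition is Quint's theorem \cite{Q}. We need it for semigroups, and give a proof based on his idea of generic products.

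\begin{prop}\label{prop:concave}
The growth indicator of a Zariski dense semigroup $\Sigma\subset\Gamma$ is admissible.
\end{prop}

\begin{proof}
Let $v\ne0$ and $h=\psi_\Sigma(v)\ge0$. We first show that $\Sigma$ contains a $(v,h)$-sequence with $T_n=n$. Start with any $(v,h)$-sequence, and apply Lemma \ref{lem:align} to all the representations $\rho_\alpha$, $\alpha\in\Delta$. Then apply Lemmas \ref{lem:shadow} and \ref{lem:semigroup}(a). For large $n$, the products of $m$ elements of $A_n$ are now distinct, by ping-pong. By Lemma \ref{lem:cone}(1), their Cartan projections lie within $m\cdot o(T_n)$ of $mT_nv$, uniformly in $m$. At time $t$ use the products with $m=\lfloor t/T_n\rfloor$, letting $n$ tend to infinity slowly with $t$. This gives the required sequence.

Now let $(A_n)$ and $(A_n')$ be a $(v,h)$-sequence and a $(v',h')$-sequence in $\Sigma$, both with $T_n=n$. Refine them along a common subsequence so that $[\rho_\alpha(A_n)]\to[p_\alpha]$ and $[\rho_\alpha(A'_n)]\to[p'_\alpha]$ for all $\alpha\in\Delta$. Choose $f\in\Sigma$ with $p_\alpha\rho_\alpha(f)p'_\alpha\ne0$ for all $\alpha$. There is $c>0$ such that, for large $n$, $g\in A_n$ and $g'\in A_n'$,
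\[
\|\rho_\alpha(gfg')\|\ge c\,\|\rho_\alpha(g)\|\,\|\rho_\alpha(fg')\|\qquad(\alpha\in\Delta).
\]
In particular, $\kappa(gfg')=n(v+v')+o(n)$.

Given $x\in A_nfA_n'$, a Cartan decomposition of $x$ provides $z\in\cF_{\theta(v)}$ with $\|\rho_\alpha(x)z_\alpha\|=\|\rho_\alpha(x)\|$ for all $\alpha\in\theta(v)$. The last display shows that $xz\in\cO_c(g)$ whenever $x=gfg'$. By Lemma \ref{lem:shadow}, $x$ has at most $e^{o(n)}$ such factorizations. So $(A_nfA_n')$ is a $(v+v',h+h')$-sequence. Hence $\psi_\Sigma$ is superadditive, and therefore concave.

By Benoist \cite{B}, the asymptotic cone of $\kappa(\Sigma)$ has nonempty interior, and $\Sigma$ contains two loxodromic elements in general position. Large powers of these generate a free semigroup, so $\delta(\Sigma)>0$ and $\psi_\Sigma$ is positive somewhere. By concavity it is positive on the interior of the cone.
\end{proof}

We recall the notion of contraction used in \cite{Sk1}. For a flag $y$ in the opposite full flag variety, let $\mathcal Z_y\subset\cF_\Delta$ be the set of flags not transverse to $y$. A loxodromic element $g$, with fixed flags $x_g^\pm$, is \emph{$\epsilon$-contracting} if $d(x_g^+,\mathcal Z_{x_g^-})\ge2\epsilon$ and, outside the $\epsilon$-neighborhood of $\mathcal Z_{x_g^-}$, the map $g$ is $\epsilon$-Lipschitz with values in the closed $\epsilon$-ball about $x_g^+$.

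Let $q$ be a $\Delta$-projector, and let $g_n=k_ne^{\kappa(g_n)}\ell_n\to q$. Then $\alpha(\kappa(g_n))\to\infty$ for all $\alpha\in\Delta$. The flags $k_nP_\Delta$ and $\ell_n^{-1}P_\Delta^-$ converge to the flags $x$ and $y$ given by the images and kernels of the $q_\alpha$. These are transverse because $\tr q_\alpha\ne0$. North--south dynamics \cite[\S2.2]{Sk1} shows that $g_n$ is eventually loxodromic, with $x_{g_n}^+\to x$ and $x_{g_n}^-\to y$. It also shows that, on compact sets disjoint from $\mathcal Z_y$, the maps $g_n$ converge uniformly to $x$ with Lipschitz constants tending to zero. Consequently,
\begin{equation}\label{eq:eps}
\text{if }2\epsilon<d(x,\mathcal Z_y)\text{ and $\eta$ is small, every }g\in G_\eta(q)\text{ is $\epsilon$-contracting.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:concave} shows that (a) implies (b). Items (2) and (3) show that (c) implies (a). Assume (b).

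Choose unit vectors $v_1,v_2,\dots$ that are dense among the unit vectors of $\inte\cL_\psi$, with each one repeated infinitely often. Then $\theta(v_j)=\Delta$. By \eqref{eq:seq} and Lemma \ref{lem:align}, $\Gamma$ contains a contracting $(v_j,\psi(v_j))$-sequence, with some limit $q^j$.

We first make these limits equal. Fix a $\Delta$-projector $q$ and elements $b_m\in\Gamma$ with $b_m\to q$, for instance $q=q^1$. Let $(A_n,T_n)$ be the $j$th sequence. Choose $f,f'\in\Gamma$ with $q_\alpha\rho_\alpha(f)q^j_\alpha\ne0$ and $q^j_\alpha\rho_\alpha(f')q_\alpha\neq0$ for all $\alpha$. Since all these maps have rank one, $q_\alpha\rho_\alpha(f)q_\alpha^j\rho_\alpha(f')q_\alpha$ is a nonzero multiple of $q_\alpha$. Let $m_n\to\infty$ so slowly that $\|\kappa(b_{m_n})\|=o(T_n)$. Then $(b_{m_n}fA_nf'b_{m_n})$ is a contracting $(v_j,\psi(v_j))$-sequence with limit $q$.

Apply Proposition \ref{prop:construct} with $\eta$ small. Item (1) follows from \eqref{eq:eps}, item (2) from $\Gamma^\circ=\Gamma$, and item (4) from Lemma \ref{lem:semigroup}(c).

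\emph{Proof of (3).} Suppose that $\Omega$ contains a $(v,h)$-sequence $(A_n)$. If $h'>\psi(v)$ is real, then upper semicontinuity gives $\psi(\kappa(g))\le h'T_n$ on $A_n$ for large $n$. By Proposition \ref{prop:construct}(c), $\#A_n\le e^{h'T_n}$. Hence $h\le\psi(v)$, which proves $\psi_\Omega\le\psi$.

Let $v$ be one of the chosen vectors. The sets $S_j'$ with $v_j=v$ form a $(v,\psi(v))$-sequence, so $\psi_\Omega(v)\ge\psi(v)$. This inequality extends to $\inte\cL_\psi$, because $\psi$ is continuous there and $\psi_\Omega$ is upper semicontinuous. Finally, for $v\in\cL_\psi$ and $w\in\inte\cL_\psi$,
\[
\psi_\Omega(v)\ge\limsup_{t\to0^+}\psi_\Omega(v+tw)=\limsup_{t\to0^+}\psi(v+tw)\ge\psi(v).
\]

\emph{Proof of (5).} The Zariski closures $H_j$ of the $\Omega_j$ are increasing groups whose union contains $\Gamma$. Their identity components stabilize to a group $H_\infty$. It is normalized by $\Gamma$, hence by $G$. The image of $\Gamma$ in $G/H_\infty$ is Zariski dense and locally finite. By the Jordan--Schur theorem it is virtually abelian. So the connected semisimple group $G/H_\infty$ is trivial, and $\Omega_j$ is Zariski dense for large $j$.

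By Proposition \ref{prop:concave}, the functions $\psi_{\Omega_j}$ are eventually concave. They increase to a concave function $\psi_\infty\le\psi$. By Lemma \ref{lem:semigroup}(b), each of the $(\#S_j')^m$ products $g$ of $m$ elements of $S_j'$ satisfies
\[
\|\kappa(g)/(mt_j)-v_j\|\le(1+C)/j.
\]
Fix a large $j$, let $m\to\infty$, and refine. We obtain $u_j$ with
\[
\|u_j-v_j\|\le(1+C)/j,\qquad\psi_{\Omega_j}(u_j)\ge(1-1/j)\psi(v_j).
\]
So the convex cone $\{\psi_\infty\ge0\}$ is dense in $\cL_\psi$, and therefore contains $\inte\cL_\psi$. On this interior $\psi_\infty$ is continuous, and the last display forces $\psi_\infty=\psi$ there.

A compact subset of $\inte\cL_\psi$ lies in the interior of the convex hull of finitely many points of $\inte\cL_\psi$. So the functions $\psi_{\Omega_j}$ are eventually finite and continuous on it. By Dini's theorem they converge uniformly on it.
\end{proof}

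\section{Nilpotent Normal Subgroups}\label{sec:nil}

\subsection{Growth under an automorphism}
Let $\bN$ be a simply connected nilpotent Lie group with Lie algebra $\fn$, and let $\varphi$ be an automorphism. Let $M(\varphi)$ be the product of those moduli of eigenvalues of $\varphi$ on $\fn$ that exceed $1$. For $F\subset\bN$ put
\[
F_m=F\,\varphi(F)\cdots\varphi^{m-1}(F).
\]

\begin{lem}\label{lem:mahler}
\begin{itemize}
\item[(1)] If $F$ is compact, there is $C$ such that $\vol(F_m)\le Cm^CM(\varphi)^m$ for all $m\ge1$.
\item[(2)] If $F$ is finite and $\varphi(W)\subset WF$ for some compact neighborhood $W$ of the identity, then $\#F\ge M(\varphi)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\fn=\fn^{\le}\oplus\fn^{>}$, where the summands are the sums of the generalized eigenspaces for the eigenvalues of modulus $\le1$ and $>1$. Both are subalgebras, and this decomposition induces one on each term $\fn_i$ of the lower central series. By induction along that series, multiplication $\bN^\le\times\bN^>\to\bN$ is a polynomial bijection with polynomial inverse, in exponential coordinates. It carries the product of Haar measures to a Haar measure. The automorphism $\varphi$ multiplies Haar measure on $\bN^>$ by $M(\varphi)$. The \emph{size} of $x\in\bN$ will mean $\|\log x\|$.

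(1) An element of $F_m$ is the last term of a sequence $x_0=1$, $x_k=u_k\varphi(x_{k-1})$, with $u_k\in F$. Write $x_k=y_kz_k$ with $y_k\in\bN^\le$ and $z_k\in\bN^>$. Then for some $z_k'\in\bN^>$,
\[
u_k\varphi(y_{k-1})=y_kz_k',\qquad z_k=z_k'\varphi(z_{k-1}).
\]
Choose a vector space splitting of $\fn^\le$ adapted to the filtration $\fn^\le\cap\fn_i$, and let $y^{(i)}$ be the components of $\log y$. Since $\fn_i$ is central modulo $\fn_{i+1}$, the first equation has the triangular form
\[
y_k^{(i)}=\varphi_i\,y_{k-1}^{(i)}+Q_i\big(u_k,y_{k-1}^{(1)},\dots,y_{k-1}^{(i-1)}\big).
\]
Here $Q_i$ is a polynomial, and $\varphi_i$ is the map induced by $\varphi$ on the $i$th graded piece of $\fn^\le$. The powers of $\varphi_i$ grow at most polynomially. By induction on $i$, the size of $y_k$ is bounded by a polynomial in $k$. The same then holds for $z_k'$.

The negative powers of $\varphi$ are bounded on $\fn^>$. By the Campbell--Hausdorff formula, the element
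\[
\varphi^{-m}(z_m)=\varphi^{-m}(z_m')\cdots\varphi^{-1}(z_1')
\]
has size bounded by a polynomial in $m$. Thus $F_m$ lies in the set of products $y\varphi^m(z)$, where $y\in\bN^\le$ and $z\in\bN^>$ have polynomially bounded size. This set has volume at most $Cm^CM(\varphi)^m$.

(2) By induction, $\varphi^m(W)\subset WF_m$. Hence
\[
(W\cap\bN^\le)\,\varphi^m(W\cap\bN^>)\subset WWF_m .
\]
The volume of the left side is a positive constant times $M(\varphi)^m$. The right side has volume at most $\vol(WW)(\#F)^m$. Let $m\to\infty$.
\end{proof}

\subsection{The Fitting subgroup and the semisimplification}\label{sec:fitting}
From now on $\Gamma<G$ is any discrete subgroup. The nilpotent normal subgroups of a linear group generate a nilpotent group \cite[Chapter 8]{We}, and discrete solvable linear groups are finitely generated \cite[Chapter III]{Ra}. So $N$ and $M$ are well defined.

Let $Q$ be a parabolic subgroup containing $\Gamma$, where $Q=G$ is allowed. Conjugating by an element of $K$, which preserves Cartan projections, we assume that $Q$ is standard. Its Levi projection is
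\begin{equation}\label{eq:pi}
\pi(g)=\lim_{t\to\infty}e^{-t\xi}ge^{t\xi}
\end{equation}
for a suitable $\xi\in\fa^+$. We require that $\pi(\Gamma)$ have reductive Zariski closure. This holds if $Q$ is minimal among the parabolic subgroups containing $\Gamma$. Indeed, by Borel--Tits \cite{BT}, a non-reductive algebraic subgroup of a connected reductive group lies in a proper parabolic subgroup. By \eqref{eq:convex},
\begin{equation}\label{eq:shorter}
|\gamma N|\le\|\kappa(\pi(\gamma))\|\le\|\kappa(\gamma)\|.
\end{equation}

\begin{prop}\label{prop:upper}
A free semigroup $\Omega\subset\Gamma$ satisfies $\#(\Omega\cap\gamma N)\le M(\gamma)$ for all $\gamma\in\Gamma$. Consequently, $0<\delta(\Omega)\le\delta_*(\Gamma)$.
\end{prop}

\begin{proof}
Let $E=F\gamma$ with $F\subset N$ finite, and let $\varphi$ be conjugation by $\gamma$. Then $E^m=F\varphi(F)\cdots\varphi^{m-1}(F)\gamma^m$. Let $\bar F$ be the image of $F$ in $\bN$. Let $W\subset\bN$ be a compact neighborhood of the identity whose right translates by the image of $N$ are disjoint. We have $W\bar F_m\subset(W\bar F)_m$, and $N\to\bN$ has finite kernel. So Lemma \ref{lem:mahler}(1) gives
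\[
\#E^m\le Cm^CM(\gamma)^m.
\]
Suppose that $E\subset\Omega\cap\gamma N$ is a finite \emph{prefix code}, meaning that none of its words is a proper prefix of another. Then $\#E^m=(\#E)^m$, and so $\#E\le M(\gamma)$.

We claim that $\Omega\cap N=\emptyset$. Otherwise, take $u\in\Omega\cap N$ and a generator $s$ other than the first letter of $u$. The words $s,us,u^2s,\dots$ form an infinite prefix code in $sN$, which contradicts the bound just proved.

If $\omega$ is a proper prefix of $\omega'$ and both lie in $\Omega\cap\gamma N$, then $\omega^{-1}\omega'\in\Omega\cap N$. So $\Omega\cap\gamma N$ is a prefix code, and the first assertion follows. Together with \eqref{eq:shorter}, it bounds the Poincar\'e series of $\Omega$ by the series in \eqref{eq:deltastar}. Finally, the words in two of the generators already show that $\delta(\Omega)>0$.
\end{proof}

For the lower bound we use the unipotent normal subgroup $U=\Gamma\cap\ker\pi$, which is contained in $N$. It is a cocompact lattice in its Zariski closure $\mathbf U$ \cite[Chapter II]{Ra}. Let $\fu$ be the Lie algebra of $\mathbf U$. The group $\pi(\Gamma)$ need not be discrete, but the following substitute holds.

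\begin{lem}\label{lem:structure}
\begin{itemize}
\item[(1)] There is a neighborhood $W$ of the identity in $G$ such that $\gamma\in\Gamma$ and $\pi(\gamma)\in W$ imply $\gamma\in N$.
\item[(2)] The group $\pi(N\cap\Gamma^\circ)$ is central in $\pi(\Gamma^\circ)$. For every $\gamma\in\Gamma$, the number $M(\gamma)$ equals the Mahler measure of conjugation by $\gamma$ on $\fu$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We use the standard Zassenhaus argument. There is an open neighborhood $W$ of the identity such that, for each discrete subgroup $\Lambda<G$, the set $\Lambda\cap W$ lies in a connected nilpotent Lie subgroup \cite[Theorem 8.16]{Ra}. By \eqref{eq:pi}, any finite subset of $\Gamma\cap\pi^{-1}(W)$ can be conjugated into $W$. Hence the group $N_1$ generated by $\Gamma\cap\pi^{-1}(W)$ is nilpotent, of class at most $\dim G$.

Let $Z$ be the identity component of the closure of $\pi(\Gamma)$ in the Lie group topology. Shrink $W$ so that it meets this closure only inside $Z$. The group $\pi(N_1)$ is open in $\pi(\Gamma)\cap Z$, hence closed in it. It is also dense in $Z$, since $Z$ is connected. So $\pi(N_1)=\pi(\Gamma)\cap Z$. As $U\subset N_1$, we get $N_1=\Gamma\cap\pi^{-1}(Z)$. This group is normal in $\Gamma$, so it lies in $N$.

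(2) The Zariski closure of $\pi(N\cap\Gamma^\circ)$ is a nilpotent normal subgroup of the Zariski closure of $\pi(\Gamma^\circ)$, which is connected and reductive. Such a subgroup is central. So $\Gamma^\circ$ acts trivially on a finite index subgroup of $N/U$, and hence on $\fn/\fu$. The eigenvalues of any $\gamma\in\Gamma$ on $\fn/\fu$ are therefore roots of unity.
\end{proof}

\section{The Proof of Theorem \ref{thm:B}}\label{sec:B}

\begin{prop}\label{prop:lower}
Let $\delta$ be a real number with $0<\delta\le\delta_*(\Gamma)$. For some unit vector $v\in\fa^+$, the group $\Gamma$ contains a contracting $(v,\delta)$-sequence.
\end{prop}

\begin{proof}
Let $\tau$ be the semisimplification of the representation of the Zariski closure of $\Gamma$ on the exterior algebra $\bigoplus_{k\ge0}\wedge^k\fu$. Put $J(g)=\|\tau(g)\|$. By Lemma \ref{lem:structure}(2), $M(g)=r(\tau(g))\le J(g)$ for $g\in\Gamma$.

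\emph{Step 1: ping-pong in $\pi(\Gamma)$.}
By Lemma \ref{lem:structure}(1), only finitely many cosets satisfy $|\gamma N|\le T$. The series in \eqref{eq:deltastar} diverges for $0<s<\delta$. So there are $T_n\to\infty$ and finite sets $A_n\subset\Gamma$, each consisting of elements of distinct cosets of $N$, such that $\|\kappa(\pi(g))\|=T_n+O(1)$ on $A_n$ and
\begin{equation}\label{eq:weight}
\sum_{g\in A_n}J(g)\ge e^{\delta T_n-o(T_n)}.
\end{equation}
These properties are preserved by refinement with weights $J$, and by right multiplication by a fixed element of $\Gamma$. We may therefore assume that $A_n\subset\Gamma^\circ$, and that $\kappa(\pi(g))=T_nv+o(T_n)$ on $A_n$ for a unit vector $v$. Put $\theta=\theta(v)$.

The representations $\tau$ and $\rho_\alpha\circ\pi$ are semisimple on $\Gamma^\circ$. By Lemma \ref{lem:align}, we may assume that $[\tau(A_n)]$ and all $[\rho_\alpha(\pi(A_n))]$, $\alpha\in\Delta$, converge to classes with nonzero trace. The limits for $\alpha\in\theta$ define a $\theta$-projector $q^0$.

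By Lemma \ref{lem:structure}(1), $\pi$ is injective on $A_n$, and the sets $\pi(A_n)$ are uniformly separated. By Lemmas \ref{lem:shadow} and \ref{lem:semigroup}(a), after a further refinement the sets $\pi(g)Y(q^0)$, $g\in A_n$, are disjoint subsets of $Y(q^0)$. Thus distinct words of length $m$ in $A_n$ have distinct images under $\pi$. By Lemma \ref{lem:cone}(1), there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:Mproduct}
M(g_1\cdots g_m)\ge c^mJ(g_1)\cdots J(g_m)\qquad(g_i\in A_n,\ m\ge1).
\end{equation}

\emph{Step 2: adding unipotent elements.}
Let $\varphi_g$ denote conjugation by $g$ on $\mathbf U$. Fix a compact neighborhood $W\subset\mathbf U$ of the identity with $(\inte W)U=\mathbf U$. Choose a finite set $D_n\subset U$ with $\varphi_g(W)\subset WD_n$ for all $g\in A_n$, and put $E_n=D_nA_n$.

For a word $w=g_1\cdots g_m$ in $A_n$, we have $D_ng_1D_ng_2\cdots D_ng_m=F_ww$, where
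\[
F_w=D_n\,\varphi_{g_1}(D_n)\cdots\varphi_{g_1\cdots g_{m-1}}(D_n)\subset U.
\]
Induction on $m$ gives $\varphi_w(W)\subset WF_w$. So $\#F_w\ge M(w)$, by Lemmas \ref{lem:mahler}(2) and \ref{lem:structure}(2). By Step 1, the sets $F_ww$ are disjoint for distinct words of length $m$. Using \eqref{eq:Mproduct} and \eqref{eq:weight}, we obtain, uniformly in $m$,
\begin{equation}\label{eq:count}
\#E_n^m\ge\Big(c\sum_{g\in A_n}J(g)\Big)^m\ge e^{m(\delta T_n-o(T_n))}.
\end{equation}

\emph{Step 3: Cartan projections.}
Fix $\eta$ small enough for Lemma \ref{lem:semigroup} to apply to $q^0$ with $B=1$. We also require, for $\alpha\in\theta$, that every element of $\overline{\cU_\eta(q_\alpha^0)}$ and every product of three such elements have nonzero trace. For each $\alpha\in\Delta$, take an open neighborhood of $\lim_n[\rho_\alpha(\pi(A_n))]$ as in Lemma \ref{lem:cone}(1). Let $\mathcal G$ be the open set of $g\in G_\eta(q^0)$ such that every $[\rho_\alpha(g)]$ lies in the corresponding neighborhood. After discarding finitely many terms, $\pi(A_n)\subset\mathcal G$ for all $n$. Fix $a\in A_1$.

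We have $\pi(E_n)=\pi(A_n)$. So by \eqref{eq:pi}, for each $n$ there is $x_n\in G$ such that, for all $g\in E_n\cup\{a\}$,
\[
x_ngx_n^{-1}\in\mathcal G,\qquad\|\kappa(x_ngx_n^{-1})-\kappa(\pi(g))\|\le1.
\]
Lemma \ref{lem:cone}(1) and \eqref{eq:tits} now give, uniformly in $m$,
\begin{equation}\label{eq:cartan}
\|\kappa(g)-mT_nv\|\le m\cdot o(T_n)+2\|\kappa(x_n)\|\qquad(g\in E_n^m).
\end{equation}

\emph{Step 4: a common limit.}
For $\alpha\in\theta$ consider the compact set
\[
\mathcal K_{n,\alpha}=\rho_\alpha(x_n)^{-1}\,\overline{\cU_\eta(q_\alpha^0)}\,\rho_\alpha(x_n).
\]
It contains $[\rho_\alpha(g)]$ for every $g$ in the semigroup generated by $E_n\cup\{a\}$. By Lemma \ref{lem:semigroup}(c), $\alpha(\kappa(a^i))\to\infty$ as $i\to\infty$. Choose an infinite set $I$ of exponents along which each $[\rho_\alpha(a^i)]$, $\alpha\in\theta$, converges. The limit has rank one and lies in $\mathcal K_{n,\alpha}$ for every $n$, so it has nonzero trace. Thus $a^i\to q$ along $I$, for a $\theta$-projector $q$ that does not depend on $n$.

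For $[p]\in\mathcal K_{n,\alpha}$, the product $q_\alpha pq_\alpha$ is nonzero, hence a multiple of $q_\alpha$. Multiplication is uniformly continuous on $\mathcal K_{n,\alpha}^3$. So there is $i_n\in I$ such that $[\rho_\alpha(a^{i_n}ga^{i_n})]$ lies within $1/n$ of $[q_\alpha]$, for all $\alpha\in\theta$, all $m$ and all $g\in E_n^m$.

Finally, choose an integer $m_n\ge1+\|\kappa(x_n)\|+\|\kappa(a^{i_n})\|$. By \eqref{eq:count} and \eqref{eq:cartan}, the sets $a^{i_n}E_n^{m_n}a^{i_n}$, with times $m_nT_n$, form a contracting $(v,\delta)$-sequence with limit $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:upper}, every free subsemigroup has critical exponent in $(0,\delta_*(\Gamma)]$. Conversely, let $\delta$ be a real number in this interval. Take $v$ from Proposition \ref{prop:lower}, and put $\theta=\theta(v)$. Apply Proposition \ref{prop:construct} with $v_j=v$ for all $j$ and $\psi(u)=\delta\langle u,v\rangle$. This is allowed because $v\in\fa_\theta$.

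Item (1) follows from part (b) of that proposition, and item (3) from Lemma \ref{lem:semigroup}(c). Since $\psi(u)\le\delta\|u\|$, part (c) gives $\delta(\Omega)\le\delta$. By freeness and part (d), for $j\ge2$,
\begin{equation}\label{eq:finite}
\delta(\Omega_j)\ge\frac{\log\#S_j'}{\max_{s\in S_j'}\|\kappa(s)\|}\ge\frac{j-1}{j+1}\,\delta .
\end{equation}
This proves (2). It also shows that $\delta_*(\Gamma)\le\delta(\Gamma)<\infty$, so the endpoint is included.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:full}]
It remains to prove $\delta(\Gamma)\le\delta_*(\Gamma)$. By \eqref{eq:shorter} and $M\ge1$, it suffices to bound $\#\{\gamma'\in\gamma N:\|\kappa(\gamma')\|\le T\}$ by a polynomial in $T$, uniformly in $\gamma$. This number is at most $\#\{n\in N:\|\kappa(n)\|\le2T\}$.

If $\Gamma$ has no infinite abelian normal subgroup, then $N$ is finite, because an infinite finitely generated nilpotent group has infinite center. If $\Gamma$ has reductive Zariski closure, take $Q=G$, so that $\pi$ is the identity. By Lemma \ref{lem:structure}(2), a finite index subgroup of $N$ lies in an algebraic torus. A discrete subgroup of a torus has polynomial orbital growth in $X$.
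\end{proof}

\begin{ex}\label{ex:product}
Let $G=\mathrm{SL}_2(\R)\times\mathrm{SL}_2(\R)$, with both hyperbolic planes of curvature $-1$. Let $\Gamma=\Lambda\times\langle u\rangle$, where $\Lambda$ is a nonabelian Schottky group and $u\ne1$ is unipotent. Then $N=\langle u\rangle$, $M=1$ and $\pi(u)=1$. Hence $\delta_*(\Gamma)=\delta(\Lambda)$, which can be arbitrarily small. On the other hand, $\delta(\Gamma)\ge\delta(\langle u\rangle)=1/2$.
\end{ex}

\begin{ex}\label{ex:sol}
Let $A\in\mathrm{SL}_2(\Z)$ have an eigenvalue $\lambda>1$, and let $\Gamma=\Z^2\rtimes\langle A\rangle$ be embedded in $\mathrm{SL}_3(\R)$ as a group of affine maps. Let $\|\kappa(g)\|$ be the Euclidean norm of the vector of logarithms of singular values. Then $N=\Z^2$, $M(A^n)=\lambda^{|n|}$ and $|A^nN|=\sqrt2\,|n|\log\lambda+O(1)$. So the critical exponents of the free subsemigroups of $\Gamma$ fill the interval $(0,1/\sqrt2]$, whereas $\delta(\Gamma)\ge\delta(N)=\sqrt2$. Without the weight $M$, formula \eqref{eq:deltastar} would give $0$.
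\end{ex}

\begin{ex}\label{ex:infinite}
Let $\Gamma$ be the commutator subgroup of a torsion-free cocompact Fuchsian group. The quotient by $\Gamma$ is amenable, so $\delta(\Gamma)=1$ by \cite{Rob}. Every finitely generated subgroup of $\Gamma$ is convex cocompact of infinite covolume, and so has critical exponent less than $1$. Hence no finitely generated subsemigroup of $\Gamma$ attains $\delta(\Gamma)$.
\end{ex}

\section{Lower Semicontinuity}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\delta=\delta_*(\Gamma)>0$. Let $S_j'$ and $Y=Y(q)$ be as in the proof of Theorem \ref{thm:B}, and fix $j\ge2$. The sets $sY$, $s\in S_j'$, are finitely many disjoint compact subsets of $\inte Y$. This is an open condition on the elements $s$.

Each $s\in S_j'$ is a limit of elements $s_n\in\Gamma_n$. For large $n$, these elements therefore freely generate a semigroup $\Omega^{(n)}\subset\Gamma_n$. By Proposition \ref{prop:upper} and \eqref{eq:finite},
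\[
\liminf_{n\to\infty}\delta_*(\Gamma_n)\ge\liminf_{n\to\infty}\delta(\Omega^{(n)})\ge\frac{\log\#S_j'}{\max_{s\in S_j'}\|\kappa(s)\|}\ge\frac{j-1}{j+1}\,\delta.
\]
Let $j\to\infty$. The last assertion follows from $\delta(\Gamma_n)\ge\delta_*(\Gamma_n)$ and Corollary \ref{cor:full}.
\end{proof}

\begin{thebibliography}{GGKW}

\bibitem[AMS]{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem[B]{B} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[BJ]{BJ} C. J. Bishop and P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997), 1--39.

\bibitem[BT]{BT} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971), 95--104.

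\bibitem[Bo]{Bo} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem[BV]{BV} E. Breuillard and P. P. Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth for linear groups}, arXiv:1510.04043.

\bibitem[Ch]{Ch} I. Choi, \emph{Divergence-type semigroups in Kleinian groups and Hausdorff dimension}, arXiv:2512.02829.

\bibitem[Cor]{Cor} K. Corlette, \emph{Hausdorff dimensions of limit sets I}, Invent. Math. 102 (1990), 521--541.

\bibitem[CLWY]{CLWY} R. Coulon, M. Louvaris, D. T. Wise and G. Yehuda, \emph{On the growth spectrum of hyperbolic groups}, arXiv:2607.02147.

\bibitem[DG]{DG} D. Dikranjan and A. Giordano Bruno, \emph{Entropy on abelian groups}, arXiv:1007.0533.

\bibitem[GGKW]{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

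\bibitem[JLPX]{JLPX} Y. Jiao, J. Li, W. Pan and D. Xu, \emph{On the dimension of limit sets on $\mathbb P(\R^3)$ via stationary measures: variational principles and applications}, arXiv:2311.10262.

\bibitem[KP]{KP} F. Kassel and R. Potrie, \emph{Eigenvalue gaps for hyperbolic groups and semigroups}, arXiv:2002.07015.

\bibitem[LL]{LL} F. Ledrappier and P. Lessa, \emph{Dimension gap and variational principle for Anosov representations}, arXiv:2310.13465.

\bibitem[Leu]{Leu} E. Leuzinger, \emph{Kazhdan's property (T), $L^2$-spectrum and isoperimetric inequalities for locally symmetric spaces}, Comment. Math. Helv. 78 (2003), 116--133.

\bibitem[Me]{Me} P. Mercat, \emph{Entropie des semi-groupes d'isom\'etries d'un espace hyperbolique}, arXiv:1602.07809.

\bibitem[PPS]{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

\bibitem[Q]{Q} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002), 563--608.

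\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Rob]{Rob} T. Roblin, \emph{Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative}, Israel J. Math. 147 (2005), 333--357.

\bibitem[Ros]{Ros} J. M. Rosenblatt, \emph{Invariant measures and growth conditions}, Trans. Amer. Math. Soc. 193 (1974), 33--53.

\bibitem[Sk1]{Sk1} A. Skenderi, \emph{Asymptotically large free semigroups in Zariski dense discrete subgroups of Lie groups}, arXiv:2510.10863.

\bibitem[Sk2]{Sk2} A. Skenderi, \emph{Free semigroups of large critical exponent}, arXiv:2502.02003.

\bibitem[Ti1]{Ti1} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.

\bibitem[Ti2]{Ti2} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

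\bibitem[We]{We} B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\bibitem[Y]{Y} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, arXiv:1612.03648.

\end{thebibliography}

\end{document}
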